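\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{result}{Result}
\newcommand{\F}{\mathfrak F}
\newcommand{\G}{\mathfrak G}
\newcommand{\Lg}{\mathfrak L}
\newcommand{\vb}[1]{\mathbf{#1}}
\newcommand{\rr}{\mathbf r}
\newcommand{\kk}{\mathbf k}
\newcommand{\N}{\mathbf N}
\newcommand{\f}{\mathbf f}
\newcommand{\Eb}{\overline{\mathbf E}}
\newcommand{\Bb}{\overline{\mathbf B}}
\newcommand{\Hb}{\overline{\mathbf H}}
\newcommand{\bnu}{\boldsymbol\nu}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\textbf{Singular static fields in nonlinear electrodynamics with a general constant background: exact response and nonlinear solutions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fields of a point charge, a monopole and a charged ``di-thread'' in parallel constant electric and magnetic fields were found by Adorno, Gitman and Shabad from the linearized equations, to first order in the nonlinearity. We solve the linearized problem exactly, for any local Lagrangian and every constant background on which the static equations are elliptic. The response to a point dyon is an explicit algebraic function. Without assuming axial symmetry, we show that the locally integrable $r^{-2}$ fields singular on $k$ rays form a space of dimension $2k$. We then construct solutions of the full nonlinear equations with these sources. For any Lagrangian this is done with smeared sources, and for weakly coupled Lagrangians of quadratic growth with true points and infinitely thin threads. The algebraic response is shown to be the far field of every static solution that tends to the background. For Born--Infeld theory the nonlinear field of a point dyon is given in closed form.
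\end{abstract}

\section{Introduction}

A region filled with a strong electromagnetic field reacts to a probe as an anisotropic medium does. In Quantum Electrodynamics this follows from the Heisenberg--Euler Lagrangian \cite{HE}, and the same happens in classical models such as Born--Infeld theory \cite{BI} and ModMax \cite{ModMax}. For small waves on a constant background the picture is complete: the dispersion relation of any local Lagrangian factorizes into two light cones \cite{Boillat,Plebanski}. Less is known about static sources.

In a purely magnetic background the far field of a charge obeys an anisotropic Coulomb law \cite{SU08}. For a general constant background the photon propagator is known in momentum space \cite{BS}. Shabad and Usov \cite{SU10} used it to find the far magnetic field of an electric charge at rest in the frame where the external fields are parallel. In that frame the vacuum is a uniaxial magnetoelectric, and point sources in such media have also been treated in materials science \cite{Fechner,Meier,LM}. For external fields of arbitrary relative orientation, the electric and magnetic responses were obtained to first order in the nonlinearity in Refs.~\cite{AGS16,AGS20}.

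Our starting point is the paper of Adorno, Gitman and Shabad \cite{AGS}. They supplemented the response to a point charge by a magnetic monopole and by electric and magnetic \emph{di-threads}, which are lines carrying a charge density proportional to $1/z$. Their treatment has four restrictions. The equations are linearized about the background, the nonlinearity is kept to first order, the external fields are parallel, and the solutions are axially symmetric.

The closest results on the unlinearized equations that we know concern Born--Infeld theory. Gibbons \cite{Gibbons} found the exact field of a point charge in a uniform electric field. Kiessling \cite{Kiessling} proved convergence of the perturbation series for regular sources with no background.

In the present paper we lift the four restrictions. In Sec.~\ref{S2} we sum the perturbation series of Refs.~\cite{AGS16,AGS20,AGS} for arbitrary orientation of the external fields. The outcome is the algebraic formula (\ref{green}), valid whenever the static equations are elliptic. In Sec.~\ref{S3} we find all locally integrable $r^{-2}$ solutions singular on finitely many rays. In Sec.~\ref{S4} we turn to the full nonlinear equations. We construct solutions with point and thread sources (Subsec.~\ref{S41}), show that (\ref{green}) governs the far field of any localized source (Subsec.~\ref{S42}), and extend the solution of Gibbons to a dyon in a general background (Subsec.~\ref{S43}).

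We use Heaviside--Lorentz units. A bar marks background values and a star denotes complex conjugation. Scalar products and squares of complex vectors involve no conjugation. A real $2\times2$ matrix acts on a complex number through its real and imaginary parts. The letter $C$ denotes constants that may change from line to line.

\section{Exact response to a point charge in a constant background\label{S2}}

\subsection{Maxwell equations in complex form}

The Lagrangian is $L=-\F+\Lg(\F,\G)$, with $\F=(\vb B^2-\vb E^2)/2$ and $\G=-\vb E\cdot\vb B$. Put $\vb F=\vb E+i\vb B$, so that $\vb F^2=-2(\F+i\G)$. The fields $\vb D=\partial L/\partial\vb E$ and $\vb H=-\partial L/\partial\vb B$ are given by
\begin{equation}
\vb D+i\vb H=\vb W(\vb F)\equiv(1-\Lg_\F+i\Lg_\G)\,\vb F, \label{const}
\end{equation}
and the static equations are
\begin{equation}
\nabla\times\vb E=\nabla\times\vb H=0,\qquad \nabla\cdot(\vb D+i\vb B)=\rho . \label{maxwell}
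\end{equation}
The real and imaginary parts of $\rho$ are the electric and magnetic charge densities. We treat magnetic charge as a source, so no Dirac string is needed.

Let $\N=\Eb+i\Bb$ be the background. Denote the deviations from it by $\f=\vb e+i\vb b=\vb F-\N$ and $\vb d+i\vb h=\vb W(\vb F)-\vb W(\N)$. With all derivatives taken at the background, set
\begin{equation}
\varepsilon=1-\Lg_\F,\quad \tau=-\Lg_\G,\quad
K=\frac1\varepsilon\begin{pmatrix}\Lg_{\F\F}&\Lg_{\F\G}\\ \Lg_{\F\G}&\Lg_{\G\G}\end{pmatrix},\quad
\Omega=\begin{pmatrix}\Bb^2&\overline\G\\ \overline\G&\Eb^2\end{pmatrix}.
\end{equation}
Note that $\Omega\zeta=(|\N|^2\zeta-\N^2\zeta^*)/2$. In terms of
\begin{equation}
\vb u=\vb e+i\,\frac{\vb h+\tau\vb e}{\varepsilon},\qquad
\vb v=\frac{\vb d-\tau\vb b}{\varepsilon}+i\vb b,\qquad
\hat\rho=\frac{\Re\rho-\tau\Im\rho}{\varepsilon}+i\Im\rho , \label{uv}
\end{equation}
Eqs.~(\ref{maxwell}) become, with no approximation,
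\begin{equation}
\nabla\times\vb u=0,\qquad\nabla\cdot\vb v=\hat\rho . \label{uveq}
\end{equation}
A hat on any other complex charge has the same meaning as in (\ref{uv}).

We now linearize. Since $\delta(\F+i\G)=-\N\cdot\f$, Eq.~(\ref{const}) gives
\[
\vb d+i\vb h=(\varepsilon-i\tau)\f+\varepsilon\sigma^*\N,\qquad \sigma=K(\N\cdot\f).
\]
Hence $\vb u=\f+i\Im(\sigma^*\N)$ and $\vb v=\f+\Re(\sigma^*\N)$. The first relation implies $\N\cdot\vb u=\N\cdot\f-\Omega\sigma$, so that $(1-K\Omega)\sigma=K(\N\cdot\vb u)$. Therefore
\begin{equation}
\f=\vb u-i\Im(\sigma^*\N),\qquad \vb v=\vb u+\sigma\N^*,\qquad \sigma=M(\N\cdot\vb u),\qquad M=(1-K\Omega)^{-1}K . \label{fields}
\end{equation}
The matrix $M$ is symmetric, because $(1-K\Omega)^{-1}K=K(1-\Omega K)^{-1}$. Its action and its eigenvalues $\mu_\pm$ are
\begin{equation}
M\zeta=m\zeta+n\zeta^*,\quad m=\tfrac12(M_{11}+M_{22}),\quad n=\tfrac12(M_{11}-M_{22})+iM_{12},\quad \mu_\pm=m\pm|n| .
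\end{equation}
Put $\vb u=-\nabla w$ and $A_\mu=1+\mu(\Eb\otimes\Eb+\Bb\otimes\Bb)$. The linearized system is then a single equation for one complex potential:
\begin{equation}
\mathcal Pw\equiv-\nabla\cdot A_m\nabla w-n(\N^*\cdot\nabla)^2w^*=\hat\rho . \label{master}
\end{equation}
The eigenvalues of its symbol are $p_\pm=p_{\mu_\pm}$, where $p_\mu=\kk\cdot A_\mu\kk=\kk^2+\mu|\N\cdot\kk|^2$.

We call the background \emph{elliptic} if the linearized equations have no static plane wave with real $\kk\neq0$. This is equivalent to
\begin{equation}
\varepsilon\ne0,\qquad\det(1-K\Omega)\neq0,\qquad A_{\mu_\pm}>0 . \label{elliptic}
\end{equation}
To see this, take $\kk$ orthogonal to $\Eb$ and $\Bb$. If $\varepsilon=0$, there is a wave with $\vb e\parallel\kk$ and $\vb b=0$. If $(1-K\Omega)\sigma=0$ for some $\sigma\neq0$, there is one with $\vb u=0$ and $\vb v=\sigma\N^*$. Otherwise (\ref{master}) applies. Since $p_\pm>0$ for this $\kk$, the forms $p_\pm$ have no real zeros exactly when they are positive. Conditions (\ref{elliptic}) hold for any given background if the nonlinearity is weak enough, but they do not require weakness. We assume them from now on.

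\subsection{Response to a point dyon}

Let $\rho=Q\delta(\rr)$ with $Q=q+iq_M$. Solving the Fourier transform of (\ref{master}) together with that of its complex conjugate, we find
\begin{equation}
\tilde w(\kk)=\frac12\left(\frac1{p_+}+\frac1{p_-}\right)\hat Q-\frac{n(\N^*\cdot\kk)^2}{p_+p_-}\,\hat Q^* . \label{fourier}
\end{equation}
It has been known since Fredholm \cite{Fredholm} that such transforms can be inverted by residues. Here a direct route gives a manifestly regular answer.

Let $s_\mu=(\rr\cdot A_\mu^{-1}\rr)^{1/2}$ and $R_\mu=(\det A_\mu)^{1/2}s_\mu$. Computing the adjugate of $A_\mu$ gives
\begin{equation}
R_\mu^2=r^2+\mu\left(|\Eb\times\rr|^2+|\Bb\times\rr|^2\right)+\mu^2\left[(\Eb\times\Bb)\cdot\rr\right]^2,\qquad R_\pm\equiv R_{\mu_\pm}. \label{R}
\end{equation}
A linear change of variables shows that the inverse transform of $1/p_\mu$ is $1/(4\pi R_\mu)$. This settles the first term of (\ref{fourier}).

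For the second term we write $1/(p_+p_-)=\int_0^1p_\mu^{-2}dt$ with $\mu=\mu_-+2|n|t$. The matrix $A_\mu$ is positive on this interval. Since $\nabla\cdot A_\mu\nabla s_\mu=2/s_\mu$, the inverse transform of $(\N^*\cdot\kk)^2p_\mu^{-2}$ is $(\N^*\cdot\nabla)^2s_\mu/(8\pi\sqrt{\det A_\mu})$. Furthermore,
\[
(\N^*\cdot\nabla)^2s_\mu=\frac{(\N^*\cdot A_\mu^{-1}\N^*)\,s_\mu^2-(\N^*\cdot A_\mu^{-1}\rr)^2}{s_\mu^3}
=\frac{(\N^*\times\rr)\cdot A_\mu(\N^*\times\rr)}{s_\mu^3\det A_\mu}.
\]
For any complex vector, $\vb x\cdot A_\mu\vb x=\vb x^2+\mu(\N\cdot\vb x)(\N^*\cdot\vb x)$. The last term vanishes for $\vb x=\N^*\times\rr$. The inverse transform is therefore simply $(\N^*\times\rr)^2/(8\pi R_\mu^3)$.

It remains to integrate over $t$. With $c=2|n|(\Eb\times\Bb)\cdot\rr$, Eq.~(\ref{R}) reads
\[
R_\mu^2=(1-t)R_-^2+tR_+^2-c^2t(1-t),
\]
and the elementary integral is
\[
\int_0^1\frac{dt}{R_\mu^3}=\frac{2(R_++R_-)}{R_+R_-\left[(R_++R_-)^2-c^2\right]} .
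\]
The bracket is positive for $\rr\ne0$. Indeed, at $t=R_-/(R_++R_-)$ the positive quantity $R_\mu^2$ equals $R_+R_-[1-c^2/(R_++R_-)^2]$. We have obtained the following.

\begin{result}\label{R1}
For any Lagrangian and any elliptic background, the linearized field of a point dyon $Q=q+iq_M$ is given by (\ref{fields}) with $\vb u=-\nabla w$ and
\begin{equation}
w=\mathcal G(\rr)\hat Q\equiv\frac1{8\pi}\left(\frac1{R_+}+\frac1{R_-}\right)
\left[\hat Q-\frac{2n\,(\N^*\times\rr)^2\,\hat Q^*}{(R_++R_-)^2-4|n|^2\left[(\Eb\times\Bb)\cdot\rr\right]^2}\right]. \label{green}
\end{equation}
This potential is homogeneous of degree $-1$ and smooth for $\rr\neq0$.
\end{result}

The formula includes crossed fields, $\N^2=0$, which cannot be made parallel in any frame. If $\Lg$ is replaced by $\lambda\Lg$, it is analytic at $\lambda=0$, since it is symmetric in $\mu_\pm$. Its Taylor series in $\lambda$ is the perturbation series set up in Ref.~\cite{AGS}.

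\subsubsection{Electric response}

Take $q_M=0$, so that $\hat Q=q/\varepsilon$. The scalar potential is $\phi=\Re w$. For parallel fields, $\N=N_0\hat{\vb z}$, put $\gamma_\pm=1+\mu_\pm|N_0|^2$ and $\psi=\arg(nN_0^{*2})$, with $\psi$ arbitrary if $nN_0=0$. Then $R_\pm^2=z^2+\gamma_\pm r_\perp^2$ and
\begin{equation}
\phi=\frac q{8\pi\varepsilon}\left(\frac{1+\cos\psi}{R_+}+\frac{1-\cos\psi}{R_-}\right).
\end{equation}
To first order, $M$ is the Hessian of $\Lg$. The correction to the Coulomb potential becomes $q(\Lg_\F+\frac12\mathfrak b\sin^2\theta)/(4\pi r)$, where $\theta$ is the polar angle and $\mathfrak b=-\Lg_{\F\F}\Eb^2-\Lg_{\G\G}\Bb^2+2\overline\G\Lg_{\F\G}$. This agrees with Ref.~\cite{AGS}.

\subsubsection{Magnetic response}

The magnetic field is $\vb b=\Im\vb v$. For parallel fields and $q_M=0$ it stays radial to all orders:
\begin{equation}
\vb b=\frac{q\sin\psi}{8\pi\varepsilon}\left(\frac{\gamma_+}{R_+^3}-\frac{\gamma_-}{R_-^3}\right)\rr .
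\end{equation}
For a general background, the first-order term of (\ref{fields}) and (\ref{green}) is
\[
\vb b^{(1)}=\frac q{4\pi r^3}\left\{\frac{\tilde{\mathfrak g}}2\,\rr+m\left[(\Bb\cdot\rr)\Eb-(\Eb\cdot\rr)\Bb\right]+\frac{3\Im[n(\N^*\cdot\rr)^2]}{2r^2}\,\rr\right\},
\]
with $\tilde{\mathfrak g}=-\Im(n\N^{*2})=(\Lg_{\G\G}-\Lg_{\F\F})\overline\G+2\overline\F\Lg_{\F\G}$. This is the point-charge response of Ref.~\cite{AGS20}. For parallel fields it reduces to $q\tilde{\mathfrak g}(1-3\cos^2\theta)\rr/(8\pi r^3)$, as in Ref.~\cite{AGS}.

\section{Solutions singular on rays\label{S3}}

Let $\Sigma$ consist of the origin and of $k\geq0$ rays with distinct unit directions $\bnu_j$. Let $\ell(\rr)$ be the distance from $\rr$ to $\Sigma$.

\subsection{Electric and magnetic threads}

We place a dyon $Q$ at the origin and a line density $\kappa_j/r$ on each ray. The real and imaginary parts of $\kappa_j$ describe electric and magnetic charge. On a test function $\varphi$ this source acts as
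\begin{equation}
\langle\rho,\varphi\rangle=Q\varphi(0)+\int_0^\infty\sum_j\kappa_j\varphi(t\bnu_j)\frac{dt}t,\qquad\sum_j\kappa_j=0 . \label{source}
\end{equation}
The last condition makes the integral converge at $t=0$. The corresponding potential is
\begin{equation}
w_0(\rr)=\mathcal G(\rr)\hat Q+\int_0^\infty\sum_j\mathcal G(\rr-t\bnu_j)\hat\kappa_j\,\frac{dt}t . \label{w0}
\end{equation}
On any ball, the $L^1$ norm of the sum under the integral is $O(t)$ for small $t$, because $\nabla\mathcal G$ is locally integrable. It is $O(1/t)$ for large $t$. So $\mathcal P$ may be applied under the integral sign, and $\mathcal Pw_0=\hat\rho$ as distributions. Rescaling $t$ shows that $w_0$ is homogeneous of degree $-1$.

Near the unit sphere the range $t<1/2$ contributes a smooth function. The range $t>1/2$ contributes at most $C\sum_j\int_0^\infty|\rr-t\bnu_j|^{-1-i}dt\le C\ell^{-i}$ to a derivative of order $i\ge1$. By homogeneity, the field $\f_0$ obtained from $w_0$ through (\ref{fields}) obeys
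\begin{equation}
|\f_0|+\ell\,|\nabla\f_0|\le\frac C{r\ell}. \label{f0bound}
\end{equation}

For parallel fields the integral is easily done. There $\mathcal G=\sum_\pm\Pi_\pm/(4\pi R_\pm)$, with the projectors $\Pi_\pm\zeta=(\zeta\pm e^{i\psi}\zeta^*)/2$. Let $\langle\rr,\bnu\rangle_\pm=z\nu_z+\gamma_\pm\rr_\perp\cdot\bnu_\perp$. For either sign, as $t_0\to0$,
\[
\int_{t_0}^\infty\frac{dt}{t\,R(\rr-t\bnu)}=\frac1{R(\rr)}\ln\frac{2R(\rr)^2}{t_0\left[R(\rr)R(\bnu)-\langle\rr,\bnu\rangle\right]}+o(1).
\]
The terms independent of $\bnu$ cancel in the sum over $j$, which leaves
\begin{equation}
w_0=\sum_\pm\frac1{4\pi R_\pm(\rr)}\,\Pi_\pm\Big\{\hat Q-\sum_j\hat\kappa_j\ln\left[R_\pm(\rr)R_\pm(\bnu_j)-\langle\rr,\bnu_j\rangle_\pm\right]\Big\}. \label{parallel}
\end{equation}
A di-thread has $\bnu_{1,2}=\pm\hat{\vb z}$ and $\kappa_{1,2}=\pm\kappa$, so that
\begin{equation}
w_0=\sum_\pm\frac1{4\pi R_\pm}\,\Pi_\pm\left\{\hat Q+\hat\kappa\ln\frac{R_\pm+z}{R_\pm-z}\right\}. \label{dithread}
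\end{equation}
This is the all-order form of the four-parameter family of Ref.~\cite{AGS}. At $\Lg=0$ the thread term is $-\kappa\ln\tan(\theta/2)/(2\pi r)$, the singular potential found there.

\subsection{Completeness}

Let $\f$ be any locally integrable field, homogeneous of degree $-2$, that solves the source-free linearized equations outside $\Sigma$. By ellipticity it is smooth there. Put $w=\rr\cdot\vb u$. Since $\nabla\times\vb u=0$ and $(\rr\cdot\nabla)\vb u=-2\vb u$, we have $\nabla w=-\vb u$ outside $\Sigma$. Almost every line parallel to a coordinate axis misses $\Sigma$, and $w$ and $\vb u$ are locally integrable. Hence $\nabla w=-\vb u$ holds for distributions on the whole space, and $\mathcal Pw=\nabla\cdot\vb v$.

For $\rr\neq0$ one has $\nabla\cdot\vb v=r^{-3}\operatorname{div}_S\vb V$. Here $\vb V$ is the tangential part of $\vb v$ on the unit sphere, an integrable field, and $\operatorname{div}_S\vb V$ is supported at the points $\bnu_j$. Take a test function vanishing at $\bnu_j$ and cut it off to a shrinking disc around that point. Its gradient stays bounded, so the pairing with $\operatorname{div}_S\vb V$ tends to zero. It follows that $\operatorname{div}_S\vb V=\sum_j\hat\kappa_j\delta_{\bnu_j}$ for some constants $\kappa_j$. Testing with the function $1$ gives $\sum_j\kappa_j=0$.

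Now subtract from $w$ the thread term of (\ref{w0}) with these $\kappa_j$. The source of the remainder is supported at the origin and is homogeneous of degree $-3$, so it equals $\hat Q\delta(\rr)$ for some $Q$. After subtracting $\mathcal G\hat Q$ as well, we are left with a solution of $\mathcal Pw=0$ in the whole space. It is smooth and homogeneous of degree $-1$, so it vanishes.

\begin{result}\label{R2}
On an elliptic background, the locally integrable fields of degree $-2$ that solve the source-free linearized equations outside $\Sigma$ are exactly the fields of the potentials (\ref{w0}) with $\sum_j\kappa_j=0$. They form a real vector space of dimension $2k$ for $k\ge1$, and of dimension $2$ for $k=0$.
\end{result}

In particular, for parallel fields (\ref{dithread}) exhausts the solutions of this type that are singular on the $z$-axis, and their axial symmetry is a consequence of the equations. A single semi-infinite thread is impossible on any elliptic background.

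\section{Solutions of the full nonlinear equations\label{S4}}

We shall use the following classical facts about a Fourier multiplier $T$ whose symbol is smooth for $\kk\ne0$ and homogeneous of degree zero. It is the sum of a constant and a principal-value convolution with a smooth kernel of degree $-3$. It is bounded on $L^s$ for $1<s<\infty$ \cite{Stein}. It maps $C^{1/2}$ functions supported in the unit ball boundedly to $C^{1/2}$ functions on that ball (the Korn--Lichtenstein inequality \cite{BJS}).

\subsection{Point charges and threads\label{S41}}

We consider the sources (\ref{source}) in two situations.

\emph{Case A (any Lagrangian, smeared sources).} The function $\Lg$ is $C^3$ near an elliptic background. The source, and with it $\f_0$, is convolved with $a^{-3}\varphi(\rr/a)$, where $\varphi$ is smooth, is supported in the unit ball and has unit integral. The small parameter is $\eta=a^{-2}$. By rescaling $\rr$, this is the same as taking small charges at a fixed thickness.

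\emph{Case B (true points and infinitely thin threads).} Here $a=0$, the background is arbitrary, and $\Lg=\lambda\Lg_1$ with $\Lg_1\in C^3(\mathbb R^2)$ and
\begin{equation}
|\partial^i\Lg_1|\le C(1+|\F|+|\G|)^{1-i},\qquad i=1,2,3 . \label{growth}
\end{equation}
An example is $\Lg_1=\sqrt{1+\F^2+\G^2}-1$, which is quartic in weak fields and of ModMax type in strong ones. The small parameter is $\eta=|\lambda|$. We keep only rays with $\kappa_j\neq0$, and we assume that the Maxwell field $\f_M=\f_0|_{\lambda=0}$ of the source is nowhere null:
\begin{equation}
\f_M^2\neq0\quad\text{outside }\Sigma . \label{nonnull}
\end{equation}

Every point dyon with $Q\ne0$ satisfies (\ref{nonnull}). For the family (\ref{dithread}) with $\kappa\neq0$, putting $t=\ln\tan(\theta/2)$ gives
\[
(4\pi r^2)^2\,\f_M^2=(Q-2\kappa t)^2+4\kappa^2\cosh^2t .
\]
So (\ref{nonnull}) fails only on the hypersurface $|\Im(Q/2\kappa)|=\cosh\Re(Q/2\kappa)$. The condition has a simple origin. On a null background $\Omega=\Eb^2\cdot1$, and each eigenvalue $K_0$ of $K$ produces an eigenvalue $(1-K_0\Eb^2)^{-1}$ of $A_{\mu_+}$ or $A_{\mu_-}$. If $K_0>0$, strong null fields are not elliptic.

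Add a given polarization $\vb p$ to the linear constitutive law, $\vb d+i\vb h=\vb W'(\N)\f+\vb p$, and set $\rho=0$. In Fourier space Eqs.~(\ref{maxwell}) are then six linear conditions on the six components of $\vb e$ and $\vb b$. They depend only on the direction of $\kk$, and by ellipticity they have a unique solution. Thus $\f=\mathcal T\vb p$, where $\mathcal T$ is a multiplier of the above type. The nonlinear equations take the form
\begin{equation}
\f=\f_0+\mathcal T\mathcal R(\f),\qquad \mathcal R(\f)=\vb W(\N+\f)-\vb W(\N)-\vb W'(\N)\f . \label{fixed}
\end{equation}

\subsubsection{A weighted estimate}

Put $\ell_a=a+\ell$ and $\omega=1/[(a+r)\ell_a]$. For $1\le\alpha<3/2$ define
\begin{equation}
\|\f\|_\alpha=\sup_{\rr:\ \ell_a>0}\ \omega(\rr)^{-\alpha}\left(|\f(\rr)|+\ell_a(\rr)^{1/2}[\f]_\rr\right),
\end{equation}
where $[\f]_\rr$ is the H\"older seminorm of exponent $1/2$ on the ball of radius $\ell_a(\rr)/4$ around $\rr$. By (\ref{f0bound}), $\|\f_0\|_1$ is finite for $a=0$ and for $a=1$. By scaling it has the same value for all $a>0$.

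A field of finite norm lies in $L^s$ inside the unit ball for $1<s<3/(2\alpha)$, and in $L^{s}$ outside it for $3/(2\alpha)<s<2/\alpha$. So $\mathcal T$ is defined on it, and the resulting equations hold for distributions on the whole space, $\Sigma$ included. A source-free linear solution in this class vanishes, since its Fourier transform is supported at $\kk=0$. Therefore (\ref{fixed}) is equivalent to (\ref{const}), (\ref{maxwell}) whenever $\f$ and $\mathcal R(\f)$ have finite norm.

We claim that, with $C_\alpha$ independent of $a$,
\begin{equation}
\|\mathcal T\vb p\|_\alpha\le C_\alpha\|\vb p\|_\alpha . \label{CZ}
\end{equation}
Fix $\rr$. Split $\vb p$ by a smooth cutoff that equals $1$ within distance $\ell_a/2$ of $\rr$ and vanishes beyond $3\ell_a/4$. On the larger ball $\omega$ and $\ell_a$ vary by bounded factors. The near part is thus controlled by the rescaled Korn--Lichtenstein inequality. For the far part, the values of the transform and of $\ell_a$ times its gradient, within distance $\ell_a/4$ of $\rr$, are bounded by $C\|\vb p\|_\alpha I$, where
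\[
I=\int_{|\rr'-\rr|>\ell_a/2}\frac{\omega(\rr')^\alpha}{|\rr'-\rr|^3}\,d\rr' .
\]
Divide this integral into dyadic shells $t<|\rr'-\rr|<2t$.

If $t\le(a+r)/4$, then $a+r'\ge(a+r)/2$ on the shell. The integral of $\ell^{-\alpha}$ over any ball of radius $2t$ is at most $Ct^{3-\alpha}$, since $\alpha<2$. The shell contributes at most $C(a+r)^{-\alpha}t^{-\alpha}$.

If $t>(a+r)/4$, the shell lies in the ball $r'<6t$. The integral of $(r'\ell)^{-\alpha}$ over that ball is $Ct^{3-2\alpha}$, since $\alpha<3/2$. The shell contributes at most $Ct^{-2\alpha}$.

Summing the two geometric series and using $\ell_a\le a+r$, we get $I\le C\omega(\rr)^\alpha$. This proves (\ref{CZ}). In Case B the constant is uniform for small $\lambda$, because the symbol of $\mathcal T$ depends smoothly on $\lambda$.

\subsubsection{Convergence of the iteration}

Let $\lambda_*=1$ in Case A and $\lambda_*=|\lambda|$ in Case B. We show that there is a $\delta>0$ such that, for small $\eta$ and for all vectors $\f$ with $|\f-\f_0(\rr)|\le2\delta\omega(\rr)$,
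\begin{equation}
|\partial^i\mathcal R(\f)|\le C\lambda_*\frac{\omega^{2-i}}{1+\omega},\qquad i=0,1,2 . \label{Rbound}
\end{equation}
In Case A we have $|\f|\le C\omega\le Ca^{-2}$, and (\ref{Rbound}) is Taylor's formula. The same argument covers Case B on any region where $\omega$ is bounded.

There remains Case B with $\omega$ large. By (\ref{parallel}), as $\ell/r\to0$ near the $j$th ray, $\f_M$ is asymptotic to $\kappa_j/(2\pi r\ell)$ times a real unit vector. Together with (\ref{nonnull}) and homogeneity, this gives $|\f_M^2|\ge\omega^2/C$ everywhere. The kernel (\ref{green}) is smooth in $\lambda$, so the argument for (\ref{f0bound}) also gives $|\f_0-\f_M|\le C|\lambda|\omega$. Hence the total field $\vb F=\N+\f$ satisfies
\[
|\vb F-\f_M|\le(2\delta+C|\lambda|)\,\omega+|\N| .
\]
For small $\delta$ and $\lambda$ and large $\omega$, it follows that $|\vb F^2|$ and $|\vb F|^2$ are both comparable to $\omega^2$. By (\ref{const}) and (\ref{growth}), the derivatives of $\vb W(\vb F)-\vb F$ of order $i\le2$ are then at most $C|\lambda|\omega^{1-i}$. This gives (\ref{Rbound}).

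Now let $\f$ and $\f'$ be fields in the ball $\|\f-\f_0\|_1\le\delta$. Since $\lambda_*\omega/(1+\omega)\le\eta$ and $\omega^2/(1+\omega)\le\omega^\alpha$, the mean value theorem and (\ref{Rbound}) give
\begin{equation}
\|\mathcal R(\f)\|_1\le C\eta,\qquad\|\mathcal R(\f)-\mathcal R(\f')\|_1\le C\eta\|\f-\f'\|_1,\qquad\|\mathcal R(\f)\|_\alpha\le C\lambda_* . \label{lip}
\end{equation}
In the H\"older seminorms, (\ref{Rbound}) is applied to pairs of points closer than a small fixed multiple of $\ell_a$. For such a pair all the field values lie in one ball on which (\ref{Rbound}) holds. More distant pairs are covered by the pointwise bounds.

By (\ref{CZ}) and (\ref{lip}), for small $\eta$ the right-hand side of (\ref{fixed}) is a contraction of the ball into itself. The last inequality in (\ref{lip}) improves the decay of its fixed point.

\begin{result}\label{R3}
In Cases A and B there are $\delta,\eta_0>0$ such that, for $\eta<\eta_0$, the nonlinear equations (\ref{const}), (\ref{maxwell}) have exactly one distributional solution $\vb F=\N+\f$ on $\mathbb R^3$ with $\|\f-\f_0\|_1\le\delta$. The iteration of (\ref{fixed}), started at $\f_0$, converges to it geometrically. For every $1\le\alpha<3/2$,
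\begin{equation}
|\f-\f_0|\le C\eta\,\omega,\qquad|\f-\f_0|\le C_\alpha\lambda_*\,\omega^\alpha .
\end{equation}
\end{result}

In Case B the first bound shows that the $1/(r\ell)$ singularity survives in the nonlinear theory, although the field near $\Sigma$ is far stronger than the background. The second bound shows that (\ref{w0}) is the exact leading term at large distances. Away from the rays the error is $O(r^{-\beta})$ for every $\beta<3$.

\subsection{The far field of an arbitrary source\label{S42}}

We now drop all smallness and growth conditions. Let $\Lg$ be $C^3$ near an elliptic background. Let $\vb F$ be any $C^1$ solution of the source-free nonlinear equations outside a ball, with $\vb F\to\N$ at infinity. No rate of convergence is assumed. Let $Q$ be the flux of $\vb D+i\vb B$ through a large sphere.

By (\ref{fields}) and the inverse function theorem, small $\f$ is a $C^2$ function of $\vb u$. So is $\vb v$, which equals its linear part plus a remainder $\vb S(\vb u)=O(|\vb u|^2)$. The exterior of a ball is simply connected, so $\vb u=-\nabla w$. Normalize $w$ to vanish at a point of a large sphere $r=r_0$, and cut it off smoothly in the shell $r_0<r<2r_0$. The new field $\vb u=-\nabla w$ is defined on $\mathbb R^3$, is unchanged for $r>2r_0$, and is uniformly as small as we like. It satisfies
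\begin{equation}
\mathcal Pw+\nabla\cdot\vb S(\vb u)=J,\qquad\int J\,d\rr=\hat Q, \label{cut}
\end{equation}
with $J$ continuous and compactly supported. By the chain rule, $\nabla\cdot\vb S(\vb u)=\mathcal S(\rr)U$, where $U$ is the Hessian of $w$ and the coefficient $\mathcal S$ is uniformly small.

The interior $L^6$ estimate for elliptic systems \cite{ADN}, followed by the Sobolev--Poincar\'e inequality, gives at large $r$
\begin{equation}
\|U\|_{L^6(|\rr'-\rr|<r/4)}\le Cr^{-2}\|\vb u\|_{L^2(|\rr'-\rr|<r/2)} . \label{interior}
\end{equation}
Since $\vb u$ is bounded, the right-hand side is $O(r^{-1/2})$. Summing over dyadic shells, we get $U\in L^6(\mathbb R^3)$.

Equation (\ref{cut}) now implies $U=T(J-\mathcal SU)$, where $T$ is the multiplier $\nabla\otimes\nabla\,\mathcal P^{-1}$. The right-hand side is a contraction both in $L^6$ and in $L^6\cap L^{6/5}$. By uniqueness of the fixed point in $L^6$, we have $U\in L^{6/5}$. Since $\vb u\to0$ at infinity, Sobolev's inequality gives $\vb u\in L^2$.

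Returning to (\ref{interior}) and using Morrey's inequality, we find $|\vb u|+r^{1/2}[\vb u]\le Cr^{-3/2}$, with the H\"older seminorm taken on the ball $|\rr'-\rr|<r/4$. Therefore $\vb S\in L^1\cap L^2$ and $|\vb S|+r^{1/2}[\vb S]\le Cr^{-3}$. Solving (\ref{cut}) for $\vb u\in L^2$ gives
\[
\vb u=-\nabla\mathcal G*J+\nabla\mathcal P^{-1}\nabla\cdot\vb S .
\]
The first term is $-\nabla\mathcal G\,\hat Q+O(r^{-3})$. In the second, the part of $\vb S$ within distance $r/4$ of $\rr$ contributes $O(r^{-3})$ by the Korn--Lichtenstein inequality. The rest contributes at most $Cr^{-3}\|\vb S\|_{L^1}$. Finally, $\f$ differs from its linear expression (\ref{fields}) by $O(|\vb u|^2)$.

\begin{result}\label{R4}
Let $\Lg$ be $C^3$ near an elliptic background $\N$. Every static $C^1$ solution of the source-free nonlinear equations outside a ball that tends to $\N$ has the form $\vb F=\N+\f_Q+O(r^{-3})$. Here $\f_Q$ is the field of Result~\ref{R1}, and $Q$ is the total flux of $\vb D+i\vb B$.
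\end{result}

However strong the field is inside the source, the $r^{-2}$ term is fixed by two charges and by the first two derivatives of $\Lg$ at the background.

\subsection{A dyon in Born--Infeld theory\label{S43}}

Let $L=1-\sqrt{1+2\F-\G^2}$. Direct calculation gives $K^{-1}-\Omega=(1-\Eb^2)\cdot1$, so that $n=0$ and $\mu_\pm=(1-\Eb^2)^{-1}$. By (\ref{elliptic}), the background is elliptic exactly when $|\Eb|<1$. There is no restriction on $\Bb$.

We use the geometric formulation of Gibbons \cite[Secs.~3.4 and 3.7]{Gibbons}, and apply his boost construction with two time directions instead of one. Write $\vb E=-\nabla\phi$ and $\vb H=-\nabla\chi$. Let $X$ be the $3\times2$ matrix with columns $\vb E$ and $\vb H$. The graph of $(\phi,\chi)$ in the flat space $\mathbb R^{3,2}$ has the induced metric $g=1-XX^T$. For $g>0$ the constitutive relations are
\begin{equation}
(\vb D,\vb B)=\sqrt{\det g}\;g^{-1}X, \label{BIconst}
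\end{equation}
and the source-free equations say that the graph is a maximal submanifold. From (\ref{const}) one finds $\det g=(1-\vb E^2)^2/(1+2\F-\G^2)$. The matrix $1-X^TX$ has this determinant and has first entry $1-\vb E^2$. Hence $g>0$ exactly when $|\vb E|<1$.

An elliptic background is thus a spacelike plane $(\boldsymbol\xi,-\Eb\cdot\boldsymbol\xi,-\Hb\cdot\boldsymbol\xi)$, with norm
\[
s(\boldsymbol\xi)=\left[\boldsymbol\xi^2-(\Eb\cdot\boldsymbol\xi)^2-(\Hb\cdot\boldsymbol\xi)^2\right]^{1/2}.
\]
For $Q\ne0$ define
\begin{equation}
\vb y=q\Eb+q_M\Hb,\qquad Z=\sqrt{q^2+q_M^2-\vb y^2},\qquad Y(s)=\int_0^s\frac{dt}{\sqrt{1+(4\pi t^2/Z)^2}} .
\end{equation}
Here $Z>0$ because $\Gamma=\overline X^T\overline X<1$. The vector $(\vb y,-q,-q_M)/Z$ is a unit timelike normal to the plane, and together they span a four-dimensional Minkowski subspace. In it, the graph of $Y(s)$ is Born's spherical solution, a spacelike maximal hypersurface with $4\pi s^2Y'/\sqrt{1-Y'^2}=Z$. It is also maximal in $\mathbb R^{3,2}$, where its coordinates are
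\begin{equation}
\rr=\boldsymbol\xi+\frac{Y(s)}Z\,\vb y,\qquad
\phi=-\Eb\cdot\boldsymbol\xi-\frac qZ\,Y(s),\qquad
\chi=-\Hb\cdot\boldsymbol\xi-\frac{q_M}Z\,Y(s). \label{BIsol}
\end{equation}

This surface is a graph over all of $\mathbb R^3$. Indeed, $c=(q,q_M)/Z$ satisfies $c\cdot(1-\Gamma)c=1$, so
\[
s(\vb y/Z)^2=c\cdot\Gamma(1-\Gamma)c\le\|\Gamma\|<1 .
\]
Since $|Y'|\le1$, the map $\boldsymbol\xi\mapsto\rr$ is the identity plus a contraction. It is therefore a bi-Lipschitz bijection, and a diffeomorphism away from the origin.

It remains to identify the charges. By (\ref{BIconst}), the fluxes of $\vb D$ and $\vb B$ through a closed surface are minus the last two components of the integral of its outward unit conormal in the graph. On a surface $s=\mathrm{const}$ the components of this integral along the background plane cancel. What remains is $Z$ times the unit normal, that is, $(\vb y,-q,-q_M)$. Moreover, $\vb D$ and $\vb B$ are vector densities of size $O(s^{-2})$ near the origin in the coordinates $\boldsymbol\xi$. They are therefore $O(r^{-2})$ in the coordinates $\rr$, and their divergences are $q\delta(\rr)$ and $q_M\delta(\rr)$.

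\begin{result}\label{R5}
For every $Q\neq0$ and every constant background with $|\Eb|<1$, Eqs.~(\ref{BIsol}) define a solution of the full Born--Infeld equations with $\rho=Q\delta(\rr)$. It is smooth for $\rr\ne0$ and tends to the background at infinity.
\end{result}

For a purely electric charge, (\ref{BIsol}) gives $\vb H-\Hb=-(q\,\Eb\cdot\Hb/Z)\nabla Y$. This describes the magneto-electric effect at all distances from the charge.

\section{Conclusions}

The static equations of a local nonlinear electrodynamics, linearized about any elliptic constant background, reduce to the single complex equation (\ref{master}). Its Green function is the algebraic expression (\ref{green}), whose first-order term reproduces the responses of Refs.~\cite{AGS20,AGS}. The locally integrable $r^{-2}$ solutions singular on finitely many rays are the dyons and threads (\ref{w0}). Their charges are free parameters, subject only to $\sum_j\kappa_j=0$. The background determines the shape of each field but selects no value for a monopole or thread charge.

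These fields keep their meaning beyond linearization. The dyon field is the exact leading term of every static solution that approaches the background (Result~\ref{R4}). The thread fields are the leading terms of the nonlinear solutions of Result~\ref{R3}.

The existence statements for unsmeared sources are more limited than the linear ones. They cover weakly coupled Lagrangians obeying (\ref{growth}), with sources obeying (\ref{nonnull}), and the Born--Infeld point dyon. They do not cover the Heisenberg--Euler Lagrangian in the strong-field core of a source, and we have not decided whether an infinitely thin di-thread exists in Born--Infeld theory.

\end{document}
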